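\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title[Winding of nonintersecting Brownian bridges]{Winding numbers of nonintersecting Brownian bridges\\ with drift: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ nonintersecting Brownian bridges on the unit circle with drift $\mu$ and return time $T<\pi^2$. Buckingham and Liechty showed by Riemann--Hilbert analysis that the total winding number is zero with probability exponentially close to one when $|\mu|$ is below a critical value, and they found its distribution, up to an error $\bigO(1/n)$, in a double-scaling regime at that value. We give a short proof of both theorems. The generating function of the winding number is an $n\times n$ determinant whose entries are integrals of elementary functions over one circle. The first theorem follows by bounding the integrands. The second needs, in addition, Cauchy's determinant and Laplace's method. No orthogonal polynomials are used.
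\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Brownian particles conditioned never to meet have been a basic model of random matrix theory since the work of Dyson \cite{Dyson}. When the particles move on a circle they may wind around it, and their total winding number is a statistic with no counterpart on the line. Liechty and Wang \cite{LW} studied $n$ such particles that leave a common point and return to it at time $T$. They showed that as $n\to\infty$ the total winding number is zero with overwhelming probability if $T<\pi^2$, and has a discrete normal limit if $T>\pi^2$.

Buckingham and Liechty \cite{BL} added a drift. For each $T<\pi^2$ they found the critical drift at which winding begins, and described how the winding number climbs through $0,1,2,\dots$ just beyond it. Their proof is a steepest-descent analysis of the Riemann--Hilbert problem for discrete orthogonal polynomials with a complex weight. It uses Airy and Hermite parametrices, an outer model with a pole, and a further parametrix for the error. Here we prove their two theorems on winding numbers, with the same error terms, directly from the Karlin--McGregor formula.

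We first recall the model and state the results, and then describe the method and its sources.

\subsection{Definition of the model}
Take $n$ independent Brownian motions on $\R/2\pi\Z$ with drift $\mu$ and diffusion parameter $n^{-1/2}$. The displacement of one particle in time $T$, lifted to $\R$, has density
\begin{equation}\label{eq:P}
P(x):=\sqrt{\frac{n}{2\pi T}}\exp\left(-\frac{n(x-T\mu)^2}{2T}\right).
\end{equation}
Let $-\pi\le a_1<\dots<a_n<\pi$ and $-\pi\le b_1<\dots<b_n<\pi$. A family of paths from the points $a_j$ to the points $b_l$, matched in any order, has \emph{total offset} $\omega\in\Z$ if its lifted displacements add up to $\sum b_l-\sum a_j+2\pi\omega$. Let $q_\omega(a,b)$ be the density for the particles to move from $a$ to $b$ in time $T$ with total offset $\omega$ and without meeting. The bridges of \cite{LW,BL} are obtained by sending all the endpoints to $0$. Their total winding number $\W_n=\W_n(T,\mu)$ thus has the distribution
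\begin{equation}\label{eq:law}
\Prob(\W_n=\omega)=\lim_{a,b\to0}\frac{q_\omega(a,b)}{\sum_{m\in\Z}q_m(a,b)}.
\end{equation}

\subsection{Distribution of winding numbers}
For $0<T<\pi^2$ the critical drift is
\begin{equation}\label{eq:muc}
\mu_c:=\frac{\sqrt{\pi^2-T}}{T}-\frac{\log T}{2\pi}+\frac{\log(\pi-\sqrt{\pi^2-T})}{\pi}.
\end{equation}
The next two statements are Theorems 1.1 and 1.2 of \cite{BL}, with an explicit rate added in the first.

\begin{theo}[Subcritical regime]\label{thm:sub}
Let $T\in(0,\pi^2)$ and $|\mu|<\mu_c$ be fixed, and put $c=2\pi(\mu_c-|\mu|)$. Then, as $n\to\infty$,
\begin{equation}
\Prob(\W_n=0)=1+\bigO(e^{-cn}),\qquad \Prob(\W_n=\omega)=\bigO(e^{-cn})\quad(\omega\ne0).
\end{equation}
\end{theo}
Theorem \ref{thm:sub} is proved in \S\ref{sec:sub}.

In the \emph{Hermite regime} of \cite{BL}, an integer $k\ge0$ is fixed and the drift satisfies
\begin{equation}\label{eq:window}
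\mu_c+\left(k-\frac12\right)\frac{\log n}{2\pi n}<\mu\le\mu_c+\left(k+\frac12\right)\frac{\log n}{2\pi n}.
\end{equation}
For integers $j\ge 0$ set
\begin{equation}\label{eq:F}
F_j:=\frac{j!}{2^{j+1}\sqrt\pi}\left(\frac{T}{(2\pi)^{3/2}(\pi^2-T)^{1/4}}\right)^{2j+1}\frac{e^{2\pi n(\mu-\mu_c)}}{n^{j+1/2}},
\end{equation}
and interpret $F_{-1}^{-1}$ as $0$.

\begin{theo}[Hermite regime]\label{thm:herm}
Let $T\in(0,\pi^2)$ and the integer $k\ge0$ be fixed. Then, as $n\to\infty$, uniformly in $\omega\in\Z$ and in $\mu$ satisfying \eqref{eq:window},
\begin{equation}
\Prob(\W_n=\omega)=\bigO\left(\frac1n\right)+\frac{1}{1+F_k+F_{k-1}^{-1}}\times
\begin{cases}
F_{k-1}^{-1},&\omega=k-1,\\
1,&\omega=k,\\
F_k,&\omega=k+1,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
\end{theo}
Theorem \ref{thm:herm} is proved in \S\ref{sec:herm}.

\begin{rmk}
Write $\mu=\mu_c+\kappa\frac{\log n}{2\pi n}$. By \eqref{eq:F}, $F_j$ is a constant times $n^{\kappa-j-1/2}$. So for fixed $\kappa\in[k-\frac12,k+\frac12]$ we have $F_k=o(1)$ unless $\kappa=k+\frac12$, and $F_{k-1}^{-1}=o(1)$ unless $\kappa=k-\frac12$. In \cite[Theorem 1.2]{BL} this last assertion, and the convention for $j=-1$, are printed without the inverse; the proof there gives them in the form above.
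\end{rmk}

\begin{rmk}
In both theorems our error terms carry an extra factor $2^{-|\omega|}$, so they may be summed against any power of $\omega$. In particular, $\Exp\,\W_n=\bigO(e^{-cn})$ in the subcritical regime. The paper \cite{BL} also contains asymptotics for the orthogonal polynomials, which are its tool for the two theorems above. We neither use nor reprove them.
\end{rmk}

\subsection{Contour integrals and instanton sums}
We write the generating function of $\W_n$, up to normalization, as $\det\big(\Id+\sum_{m\ne0}z^m\bA_m\big)$. The matrix $\bA_m$ accounts for a path that winds $m$ times. Its entries are integrals over a circle which does not depend on $m$, and on that circle the exponential factor of each integrand is largest at a real point. As a result the entries decay geometrically in both indices, and all of them are exponentially small when $|\mu|<\mu_c$. Near $\mu_c$ only $\bA_1$ survives, and the coefficient of $z^p$ in $\det(\Id+z\bA_1)$ is asymptotic to $F_0F_1\cdots F_{p-1}$.

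Several of these ingredients are known in the physics of two-dimensional Yang--Mills theory on the sphere. Its partition function is that of our model (see \cite{FMS} for $\mu=0$), with $T$ as the area, $T\mu$ as the $\theta$-angle, and winding paths as instantons. Gross and Matytsin \cite{GM} evaluated the one-instanton term by a contour integral; our saddle point is theirs, and their exponential rate is $2\pi\mu_c$. Ochiai \cite{Ochiai} used Hermite polynomials to express the multi-instanton terms as contour integrals of a Cauchy determinant. Our formula \eqref{eq:dp} is the case of his equation (14) in which all charges equal one. Integrals of this kind are also familiar from the work of Br\'ezin and Hikami \cite{BH}. At nonzero $\theta$, Okuyama \cite{Okuyama} approximated the partition function by a determinant that keeps only the charges $0$ and $1$, and studied the resulting sequence of transitions, largely numerically.

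On the rigorous side, Baik and Liu \cite{BaikLiu} avoid discrete orthogonal polynomials by writing the ratio of a discrete Hankel determinant to a continuous one as a Fredholm determinant. Proposition \ref{prop:det} is an identity in the same spirit, but it needs no continuous orthogonal polynomials either. The sum over $p$ of $p$-fold Gaussian integrals in \S\ref{sec:herm} is the mechanism by which Eynard \cite{Eynard} explained the birth of a cut; see \cite{BertolaLee,Claeys} for Riemann--Hilbert treatments.

What we add is the direct derivation of the matrices $\bA_m$ and the estimates that control all charges and all numbers of instantons at once. We know of no earlier proof of Theorems \ref{thm:sub} and \ref{thm:herm} other than the one in \cite{BL}.

\subsection{Outline and notation}
In \S\ref{sec:det} we derive the determinant formula, and in \S\ref{sec:est} we bound its entries. The subcritical regime is treated in \S\ref{sec:sub} and the Hermite regime in \S\ref{sec:herm}.

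\noindent{\it Notation.}
Matrices other than the identity $\Id$ are bold capitals, $[\bM]_{jl}$ is an entry of $\bM$, and $\|\bM\|_j:=\sum_l|[\bM]_{jl}|$ is the $\ell^1$ norm of its $j$th row. We write $\Delta(t):=\prod_{r<s}(t_s-t_r)$ and $\Ann:=\{z\in\C:\frac12\le|z|\le2\}$. Throughout,
\begin{equation}\label{eq:rho}
\sigma:=\frac{4\pi^2}{T}>4,\qquad \rho:=\frac{\pi-\sqrt{\pi^2-T}}{2\pi}\in\left(0,\frac12\right),\qquad\text{so that}\quad\sigma\rho(1-\rho)=1,
\end{equation}
and $\oint$ means integration counterclockwise over the circle $|u|=\rho$. We use two classical evaluations \cite{Mehta}: Cauchy's determinant, in the form
\begin{equation}\label{eq:cauchy}
\det\left(\frac1{1+u_r-u_s}\right)_{r,s=1}^p=\prod_{r<s}\frac{(u_r-u_s)^2}{(u_r-u_s)^2-1},
\end{equation}
and the Gaussian integral
\begin{equation}\label{eq:gauss}
\frac1{p!}\int_{\R^p}\Delta(t)^2e^{-N|t|^2/2}\,dt=(2\pi)^{p/2}N^{-p^2/2}\prod_{j=0}^{p-1}j!\qquad(N>0).
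\end{equation}

\section{Determinant representation for the generating function}\label{sec:det}

Our starting point is the Karlin--McGregor formula \cite{KM} on the circle \cite{HW,LW}. We include the argument, which is unaffected by the drift.

\begin{lem}\label{lem:KM}
For $z\neq0$,
\begin{equation}\label{eq:KM}
\sum_{\omega\in\Z}q_\omega(a,b)z^\omega=\det\bigg(\sum_{m\in\Z}\big((-1)^{n-1}z\big)^mP(b_l-a_j+2\pi m)\bigg)_{j,l=1}^n.
\end{equation}
\end{lem}
\begin{proof}
The coefficient of $\big((-1)^{n-1}z\big)^\omega$ in the determinant is the mass of all families of paths from $a$ to $b$ with total offset $\omega$, each counted with the sign of the permutation that matches its endpoints. Exchanging two paths after the first collision preserves the measure and the total offset and reverses this sign. Hence the families with a collision cancel. In a family without collision the lifts starting at $a_1,\dots,a_n$ satisfy $X_1<\dots<X_n<X_1+2\pi$ at all times. They therefore end at $b_{1+r},\dots,b_{n+r}$ for some $r\in\Z$, where $b_{l+n}:=b_l+2\pi$. The total offset is then $r$, so $r=\omega$. The permutation is the $\omega$th power of an $n$-cycle and has sign $(-1)^{(n-1)\omega}$.
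\end{proof}

For $m\in\Z$ define
\begin{equation}
g_m(u):=e^{\sigma m(u-m/2)}\left(1-\frac mu\right),
\end{equation}
and let $\bA_m$ be the $n\times n$ matrix with entries
\begin{equation}\label{eq:A}
[\bA_m]_{jl}:=\big((-1)^{n-1}e^{2\pi n\mu}\big)^m\oint g_m(u)^n\,\frac{(2u)^j}{(2(u-m))^l}\,\frac{du}{2\pi iu},\qquad 1\le j,l\le n.
\end{equation}
Since $g_0=1$, we have $\bA_0=\Id$. Set
\begin{equation}
Z_n(z):=\det\bigg(\Id+\sum_{m\ne0}z^m\bA_m\bigg).
\end{equation}
The factor $e^{-n\sigma m^2/2}$ in $g_m^n$ makes this an analytic function of $z\ne0$.

\begin{prop}\label{prop:det}
If $Z_n(1)\neq0$, then for all $z\neq0$
\begin{equation}\label{eq:gf}
\sum_{\omega\in\Z}\Prob(\W_n=\omega)z^\omega=\frac{Z_n(z)}{Z_n(1)}.
\end{equation}
\end{prop}
\begin{proof}
Put $a_j=2\pi x_j$, $b_l=2\pi y_l$ and $w=(-1)^{n-1}e^{2\pi n\mu}z$. Expand the square in \eqref{eq:P}, and remove from each row and column of \eqref{eq:KM} the factors that depend only on $x_j$ or only on $y_l$. Up to a nonzero factor independent of $z$, the determinant becomes $\det(\Phi(x_j,y_l))_{j,l=1}^n$, where
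\begin{equation}
\Phi(x,y):=\sum_{m\in\Z}w^me^{n\sigma m(x-m/2)}e^{n\sigma y(x-m)}.
\end{equation}
This function is entire in $x$ and $y$. Divide the determinant by $\Delta(x)\Delta(y)$ and let all $x_j,y_l\to0$. Taking divided differences in the rows and columns shows that the quotient converges, locally uniformly in $z\ne0$, to the determinant of the Taylor coefficients of $x^{n-j}y^{n-l}$ in $\Phi$, $1\le j,l\le n$. By Cauchy's formula these coefficients are
\begin{equation}
\frac{(n\sigma)^{n-l}}{(n-l)!}\sum_{m\in\Z}w^m\oint e^{n\sigma m(u-m/2)}\frac{(u-m)^{n-l}}{u^{n-j}}\frac{du}{2\pi iu}
=\frac{(n\sigma)^{n-l}\,2^{l-j}}{(n-l)!}\sum_{m\in\Z}z^m[\bA_m]_{jl}.
\end{equation}
The limit is thus a nonzero constant times $Z_n(z)$. Dividing by the value at $z=1$ and comparing Laurent coefficients with \eqref{eq:law} gives \eqref{eq:gf}.
\end{proof}

The estimates below will show that $Z_n(1)\ne0$ for large $n$ in both regimes.

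\begin{rmk}
If $(-1)^{n-1}z=e^{2\pi i\tau}$, Poisson summation turns the $(j,l)$ entry in \eqref{eq:KM} into
\[
\frac1{2\pi}\sum_{x\in(\Z+\tau)/n}e^{-Tn(x^2-2i\mu x)/2}e^{-inx(b_l-a_j)}.
\]
The same limit then gives the Hankel determinant $\mathcal H_n(T,\mu,\tau)$ of \cite{BL}, up to a factor independent of $\tau$. So \eqref{eq:gf} agrees with the Hankel formula for $\Prob(\W_n=\omega)$ in \cite[\S1.2]{BL}.
\end{rmk}

\section{Initial analysis of the determinant}\label{sec:est}

\subsection{The integrands on the circle}
By \eqref{eq:rho}, the point $u=\rho$ is a critical point of $g_1$. The circle through it is a good contour for every $m$.

\begin{lem}\label{lem:g}
The following hold.
\begin{itemize}
\item[(a)] $g_1(\rho)=-e^{-2\pi\mu_c}$, and $\mu_c>0$.
\item[(b)] There is $c_0=c_0(T)>0$ such that $|g_1(\rho e^{i\theta})|\le e^{-2\pi\mu_c-c_0\theta^2}$ for $|\theta|\le\pi$.
\item[(c)] $|g_m(u)|\le e^{-2\pi\mu_c|m|-2(|m|-1)^2}$ for $|u|=\rho$ and $m\ne0$.
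\end{itemize}
\end{lem}
\begin{proof}
Clearly $g_1(\rho)<0$. With $t=1-2\rho=\sqrt{\pi^2-T}/\pi\in(0,1)$ we have
\[
-\log|g_1(\rho)|=\sigma\left(\frac12-\rho\right)-\log\frac{1-\rho}\rho=\frac{2t}{1-t^2}-\log\frac{1+t}{1-t}.
\]
This equals $2\pi\mu_c$ by \eqref{eq:muc}, and its power series in $t$ shows that it is positive. This proves (a).

Since $g_{-m}(-u)=g_m(u)$, we may assume that $m\ge1$. On the circle, with $\xi=\operatorname{Re}u$,
\[
\log|g_m(u)|=\sigma m\left(\xi-\frac m2\right)+\frac12\log(m^2-2m\xi+\rho^2)-\log\rho .
\]
The derivative of the right side in $\xi$ is $m(\sigma-|m-u|^{-2})$. It is at least $\delta:=\sigma-(1-\rho)^{-2}$, which is positive because $\sigma=1/(\rho(1-\rho))$ and $\rho<\frac12$. Hence
\[
|g_m(\rho e^{i\theta})|\le|g_m(\rho)|\,e^{-\delta\rho(1-\cos\theta)}.
\]
For $m=1$ this gives (b). For (c), note that $\log\frac{m-\rho}{1-\rho}\le\frac{m-1}{1-\rho}=\sigma\rho(m-1)\le\frac\sigma2(m-1)$. Therefore
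\[
\log\frac{|g_m(\rho)|}{|g_1(\rho)|^m}=-\frac\sigma2m(m-1)+\log\frac{m-\rho}{1-\rho}-(m-1)\log\frac{1-\rho}\rho\le-\frac\sigma2(m-1)^2\le-2(m-1)^2.\qedhere
\]
\end{proof}

\subsection{Row estimates}
For $m\ne0$ and $|u|=\rho$ we have $|2u|=2\rho<1<2(1-\rho)\le|2(u-m)|$. Inserting Lemma \ref{lem:g}(c) in \eqref{eq:A} and summing a geometric series in $l$ gives
\begin{equation}\label{eq:rows}
\|\bA_m\|_j\le\frac{(2\rho)^j}{1-2\rho}\,e^{2\pi n(m\mu-|m|\mu_c)-2n(|m|-1)^2}\qquad(m\ne0).
\end{equation}
Every square matrix satisfies $|\det\bM|\le\prod_j\|\bM\|_j$. As the determinant is linear in each row, it follows that for any $n\times n$ matrices $\bM$ and $\bE$,
\begin{equation}\label{eq:pert}
\begin{split}
|\det(\Id+\bM+\bE)-\det(\Id+\bM)|&\le\prod_j(1+\|\bM\|_j+\|\bE\|_j)-\prod_j(1+\|\bM\|_j)\\
&\le\Big(e^{\sum_j\|\bE\|_j}-1\Big)\prod_j(1+\|\bM\|_j).
\end{split}
\end{equation}

\section{Analysis in the subcritical regime}\label{sec:sub}

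\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $z\in\Ann$ and $\bE=\sum_{m\ne0}z^m\bA_m$. By \eqref{eq:rows}, with $c=2\pi(\mu_c-|\mu|)$,
\[
\sum_j\|\bE\|_j\le\frac{1}{(1-2\rho)^2}\sum_{m\ne0}(2e^{-cn})^{|m|}=\bigO(e^{-cn}).
\]
Taking $\bM=\mathbf 0$ in \eqref{eq:pert} gives $Z_n(z)=1+\bigO(e^{-cn})$, and hence $Z_n(z)/Z_n(1)=1+\bigO(e^{-cn})$, uniformly on $\Ann$. By Proposition \ref{prop:det} and Cauchy's estimates on the two boundary circles of $\Ann$,
\[
\Prob(\W_n=\omega)=\delta_{\omega0}+\bigO(2^{-|\omega|}e^{-cn}).\qedhere
\]
\end{proof}

\section{Analysis in the Hermite regime}\label{sec:herm}

In this section $n$ is large, and the constants $c,C>0$ and those implied by $\bigO$ depend only on $T$ and $k$ unless we say otherwise. Put
\begin{equation}
\lambda:=e^{2\pi n(\mu-\mu_c)},\qquad\beta:=\frac1{\rho^2}-\frac1{(1-\rho)^2}=\frac{16\pi^3\sqrt{\pi^2-T}}{T^2}.
\end{equation}
Then \eqref{eq:window} and \eqref{eq:F} read
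\begin{equation}\label{eq:F2}
n^{k-1/2}<\lambda\le n^{k+1/2},\qquad F_j=\frac{j!}{\sqrt{2\pi}}\,\frac{\lambda}{(n\beta)^{j+1/2}}.
\end{equation}

\subsection{Reduction to paths that wind at most once}
By \eqref{eq:rows}, $\|\bA_1\|_j\le C\lambda(2\rho)^j$. Therefore
\begin{equation}\label{eq:Pi}
\Pi:=\prod_{j=1}^n(1+4\|\bA_1\|_j)\le e^{C\log^2n},
\end{equation}
since the first $\bigO(\log n)$ factors are each at most a fixed power of $n$, and the others have a bounded product.

Let $z\in\Ann$ and $\bE=\sum_{m\ne0,1}z^m\bA_m$. We use \eqref{eq:rows} again, with $(m-1)^2\ge m/2$ for $m\ge2$, and with $\mu>0$ for $m\le-1$. This gives
\[
\sum_j\|\bE\|_j\le C\sum_{m\ge2}(2\lambda e^{-n})^m+C\sum_{m\le-1}(2e^{-2\pi n\mu_c})^{|m|}=\bigO(e^{-cn}).
\]
Now apply \eqref{eq:pert} with $\bM=z\bA_1$. By \eqref{eq:Pi}, after decreasing $c$, we have uniformly on $\Ann$
\begin{equation}\label{eq:reduce}
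Z_n(z)=\det(\Id+z\bA_1)+\bigO(e^{-cn}).
\end{equation}
Write $\det(\Id+z\bA_1)=\sum_{p\ge0}d_pz^p$, so that $d_0=1$.

\subsection{The coefficients of the reduced determinant}
Set
\begin{equation}
h(u):=\frac{g_1(u)}{g_1(\rho)}=e^{2\pi\mu_c+\sigma(u-1/2)}\,\frac{1-u}u .
\end{equation}
Then $h(\rho)=1$, $(\log h)'(\rho)=0$ and $(\log h)''(\rho)=\beta$.

\begin{lem}\label{lem:dp}
For $p\ge1$,
\begin{equation}\label{eq:dp}
d_p=\frac{\lambda^p}{p!}\oint\!\cdots\!\oint\prod_{r<s}\frac{(u_r-u_s)^2}{(u_r-u_s)^2-1}\prod_{r=1}^ph(u_r)^n\frac{du_r}{2\pi i}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:A} and Lemma \ref{lem:g}(a),
\[
[\bA_1]_{jl}=-2^{j-l}\lambda\oint h(u)^n\frac{u^{j-1}}{(u-1)^l}\frac{du}{2\pi i}.
\]
We use this formula for all $j,l\ge1$. It gives $0$ when $j>n$, because the integrand then has no pole in the disk. So the expansion of $d_p$ in principal minors may be taken over all positive indices:
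\[
d_p=\frac1{p!}\sum_{j_1,\dots,j_p\ge1}\det\big([\bA_1]_{j_rj_s}\big)_{r,s=1}^p .
\]
The powers of $2$ cancel in each minor. Use the integration variable $u_r$ in row $r$, and move the factor $u_r^{j_r-1}$ from row $r$ to column $r$. Then $j_s$ occurs only in column $s$, and the sum over it is
\[
-\sum_{j\ge1}\frac{u_s^{j-1}}{(u_r-1)^j}=\frac1{1+u_s-u_r}.
\]
This series converges uniformly, since $|u_s|=\rho<1-\rho\le|u_r-1|$. Now \eqref{eq:cauchy} gives \eqref{eq:dp}.
\end{proof}

\begin{lem}\label{lem:asym}
The coefficients $d_p$ satisfy the following.
\begin{itemize}
\item[(a)] $|d_p|\le\lambda^p(Cp/n)^{p^2/2}$ for all $p\ge1$, where $C$ depends only on $T$.
\item[(b)] For each fixed $p$, $d_p=F_0F_1\cdots F_{p-1}\,(1+\bigO(1/n))$, where the implied constant depends only on $T$ and $p$.
\end{itemize}
\end{lem}
\begin{proof}
Substitute $u_r=\rho e^{i\theta_r}$ in \eqref{eq:dp} to get
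\begin{equation}\label{eq:theta}
d_p=\frac{\lambda^p}{(2\pi)^pp!}\int_{[-\pi,\pi]^p}\Delta(\theta)^2G(\theta)\prod_{r=1}^ph(\rho e^{i\theta_r})^n\,d\theta,
\end{equation}
where
\[
G(\theta):=\prod_{r=1}^pu_r\prod_{r<s}\left(\frac{u_r-u_s}{\theta_r-\theta_s}\right)^2\frac{1}{(u_r-u_s)^2-1}.
\]
The function $G$ is analytic, is independent of $n$, and has $G(0)=\rho^{p^2}$. Since $|u_r-u_s|\le\rho\min(2,|\theta_r-\theta_s|)$, we have $|G|\le(1-4\rho^2)^{-p^2/2}$. Moreover $|h(\rho e^{i\theta})|\le e^{-c_0\theta^2}$ by Lemma \ref{lem:g}(b). Part (a) now follows from \eqref{eq:gauss} with $N=2c_0n$ and the bound $\prod_{j<p}j!\le p^{p^2/2}$.

Part (b) is Laplace's method. Put $t=\rho\sqrt{n\beta}\,\theta$, so that $\Delta(\theta)^2d\theta=(\rho^2n\beta)^{-p^2/2}\Delta(t)^2dt$. By the bounds just given, the region $|t|>\log n$ contributes less than any power of $1/n$. Near $\theta=0$ the function $\log h(\rho e^{i\theta})$ is analytic and equals $-\frac12\beta\rho^2\theta^2+\bigO(\theta^3)$. Hence for $|t|\le\log n$, Taylor expansion gives
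\[
G(\theta)\prod_{r=1}^ph(\rho e^{i\theta_r})^n=\rho^{p^2}e^{-|t|^2/2}\left(1+\frac{Q(t)}{\sqrt n}+\bigO\left(\frac{1+|t|^6}n\right)\right),
\]
where $Q$ is a polynomial with only linear and cubic terms. As $\Delta(t)^2$ is even under $t\mapsto-t$, the term containing $Q$ integrates to zero. By \eqref{eq:gauss} with $N=1$,
\[
d_p=\frac{\lambda^p\prod_{j=0}^{p-1}j!}{(2\pi)^{p/2}(n\beta)^{p^2/2}}\left(1+\bigO\left(\frac1n\right)\right).
\]
The leading factor is $F_0\cdots F_{p-1}$ by \eqref{eq:F2}.
\end{proof}

\subsection{Winding numbers in the Hermite regime}

\begin{proof}[Proof of Theorem \ref{thm:herm}]
We first discard the coefficients with $p\ge p_0:=6k+9$. If $p_0\le p\le\sqrt n$, then $Cp/n\le n^{-1/3}$, and Lemma \ref{lem:asym}(a) gives
\[
|d_p|\le\big(n^{k+1/2-p/6}\big)^p\le n^{-p}.
\]
For $p>\sqrt n$ we use $|d_p|\le4^{-p}\Pi$, which is Cauchy's estimate on the circle $|z|=4$. Together with \eqref{eq:Pi}, these bounds give $\sum_{p\ge p_0}2^p|d_p|=\bigO(1/n)$. By \eqref{eq:reduce} and Lemma \ref{lem:asym}(b), uniformly on $\Ann$,
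\begin{equation}\label{eq:finite}
Z_n(z)=\sum_{p=0}^{p_0-1}F_0\cdots F_{p-1}\left(1+\bigO\left(\frac1n\right)\right)z^p+\bigO\left(\frac1n\right).
\end{equation}

By \eqref{eq:F2}, for $0\le j<p_0$ we have $cn^{k-j-1}\le F_j\le Cn^{k-j}$. Thus $F_k$ and $F_{k-1}^{-1}$ are bounded, $F_j=\bigO(1/n)$ for $j\ge k+1$, and $F_j^{-1}=\bigO(1/n)$ for $j\le k-2$. In particular $B:=F_0\cdots F_{k-1}$, which is $1$ if $k=0$, is bounded below by a positive constant. When \eqref{eq:finite} is divided by $B$, every term other than those with $p=k-1,k,k+1$ is $\bigO(1/n)$, and so
\[
\frac{Z_n(z)}B=F_{k-1}^{-1}z^{k-1}+z^k+F_kz^{k+1}+\bigO\left(\frac1n\right).
\]
At $z=1$ the right side is at least $\frac12$. Proposition \ref{prop:det} therefore applies, and uniformly on $\Ann$,
\[
\sum_{\omega\in\Z}\Prob(\W_n=\omega)z^\omega=\frac{F_{k-1}^{-1}z^{k-1}+z^k+F_kz^{k+1}}{1+F_k+F_{k-1}^{-1}}+\bigO\left(\frac1n\right).
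\]
Comparing Laurent coefficients proves the theorem, with error $\bigO(2^{-|\omega|}/n)$.
\end{proof}

\end{document}
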